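\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Stochastic flows without strong modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a stochastic flow on the two-dimensional torus that cannot be
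realized by independent random measurable mappings that compose
exactly. No regularity of the mappings or of the trajectories is
assumed. The flow solves a uniformly elliptic It\^o equation with
continuous coefficients and pathwise uniqueness. For translation
invariant shear flows we prove that such a realization exists if and
only if the flow consists of homeomorphisms. We also construct a flow on
a metric graph that has a continuous one-point motion and no strong
continuous modification. This answers two questions of Raimond and
Riabov in the negative.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider stochastic flows of measurable mappings in a locally compact
separable metric space $(M,\rho)$, in the sense of Le Jan and Raimond
\cite{LJR}, and ask whether they can be realized by mappings that
compose exactly. Conditions are numbered as in the paper of Raimond and
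Riabov \cite{RR}. The law of a flow is given by Feller transition
functions $\mathsf P^{(n)}_\bullet$ on $M^n$, $n\ge1$, such that
\begin{enumerate}[(TF~1)]
\item any $k$ coordinates of the $n$-point motion form the $k$-point
  motion;
\item the two-point motion never leaves the diagonal.
\end{enumerate}
By \cite{LJR} these are the $n$-point motions of a family
$(\psi_{s,t}:s\le t)$ of random mappings with stationary independent
increments. The composition rule holds almost surely for fixed times and
a fixed starting point. The precise definition is (SF~1)--(SF~5) in
\cite{RR}. A \emph{modification} of $\psi$ is a family $\psi'$ with
$\psi'_{s,t}(x)=\psi_{s,t}(x)$ a.s.\ for every $s\le t$ and every
$x\in M$. All flows in this paper satisfy
\begin{enumerate}[(TF~1)]\setcounter{enumi}{2}
\item $\sup_{x\in K}\mathsf P^{(1)}_t(x,\{y:\rho(x,y)>r\})=o(t)$ as
  $t\downarrow0$, for compact $K$ and $r>0$.
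\end{enumerate}
The trajectories $\varPhi_n$ issued from a dense sequence of points of
$\R\times M$ can then be taken continuous. We call them the
\emph{skeleton}. Almost surely, their positions are dense in $M$ at
every time \cite[Lemma 3.2]{RR}. The construction of \cite{RR} requires
in addition that
\begin{enumerate}[(TF~1)]\setcounter{enumi}{3}
\item a.s., for every compact $L\subset\R\times M$, the paths
  $\varPhi_n|_{[s,\infty)}$ with $(s,\varPhi_n(s))\in L$ form a
  relatively compact family.
\end{enumerate}
A flow is called \emph{strong} if
\begin{enumerate}[(SF~1)]\setcounter{enumi}{5}
\item $\psi_{s,u}=\psi_{t,u}\circ\psi_{s,t}$ for all $s\le t\le u$ and
  all outcomes.
\end{enumerate}

The problem addressed in \cite{RR} is whether a flow has a strong
measurable modification with continuous trajectories. It is also asked
there whether (TF~4) follows from (TF~1)--(TF~3)
\cite[Remark 3.3]{RR}.

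There is a second form of the problem, in which continuity plays no
role. The independence in the definition of a flow involves only
countably many starting points at a time. It does not prevent the
mapping $\psi_{s,t}$ from depending on what happens outside $[s,t]$. To
state the stronger property, call \emph{factorization} of a standard
Borel probability space a family $(\G_{s,t}:s\le t)$ of complete
$\sigma$-fields such that $\G_{s,t}$ and $\G_{t,u}$ are independent and
generate $\G_{s,u}$. Every noise in the sense of \cite{T04} is a
factorization. We call a flow \emph{local} if
\begin{enumerate}[(SF~1)]\setcounter{enumi}{6}
\item for some factorization and all $s\le t$, the mapping
  $(\omega,x)\mapsto\psi_{s,t}(\omega,x)$ is
  $\G_{s,t}\otimes\mathcal B(M)$-measurable.
\end{enumerate}
This property allows one to apply $\psi_{s,t}$ to any random point
determined by the past. A flow that is both strong and local is a
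composition of independent random mappings in the literal sense, as in
the theory of random dynamical systems driven by white noise \cite{A}.
The measurable modifications of \cite{LJR} are local, but they are not
claimed to be strong.

Strong local modifications exist for equations with smooth coefficients
on compact manifolds \cite{Ku}. The perfection theorems of
\cite{AS,KS,LSV} start from flows that are continuous in space, or whose
exceptional sets do not depend on the starting point. Strong
modifications have been constructed for coalescing flows on the line
\cite{R}, for Howitt--Warren flows of kernels \cite{SSS}, and for
several classes of flows on metric graphs \cite{RR}. Darling \cite{D}
obtains strong flows in great generality by giving up measurability. In
the other direction, some equations have no flow that is continuous in
the starting point \cite{M,LS}. To our knowledge, no earlier example
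excludes strong local flows that are merely measurable.

We show that both forms of the problem have a negative answer. The main
result, Theorem~\ref{thm:main}, concerns the equation
\begin{equation}\label{eq:sde}
  \mathrm dX=\mathrm dB,\qquad \mathrm dY=\sigma(X)\cdot\mathrm dW
\end{equation}
on the torus $\T^2$, where $B$ and $W$ are independent Brownian motions
and $\sigma$ is continuous. Its solutions are explicit and pathwise
unique, and they form a stochastic flow. We prove that if $\sigma$ is
\emph{rough} (Definition~\ref{def:rough}), then no flow with this law is
both strong and local, on any probability space. A generic continuous
real function is rough (Proposition~\ref{prop:generic}). So a uniformly
elliptic equation driven by two Brownian motions may fail to generate a
non-anticipating random dynamical system, even a measurable one. When
the flow is translation invariant, roughness is exactly the obstruction:
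a strong local flow exists if and only if (TF~4) holds, and it can then
be taken to consist of homeomorphisms (Theorem~\ref{thm:dichotomy}).

The idea of the proof is as follows. At exceptional times $\tau$, the
solution started from a given point suffers infinitely many vertical
displacements of order one just after $\tau$. As for Tsirelson's
equation \cite{T75}, a trajectory of a local flow cannot follow such a
solution, so it must jump at time $\tau$ to a better point. By locality,
this point is a Borel function of the germ of the noise at $\tau$. We
show that no such function avoids the bad points at all exceptional
times. The category argument used here is the one behind Friedman's
Borel diagonalization theorem \cite{F}. The measures that describe
exceptional times are modelled on the rooted measures of multiplicative
cascades \cite{KP}. The result is similar in spirit to the theorem of
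Glasner, Tsirelson and Weiss \cite{GTW} that certain Polish groups act
on a measure algebra but not pointwise.

In Section~\ref{sec:shear} we define the flow of \eqref{eq:sde} and the
notion of a rough coefficient. In Section~\ref{sec:measures} we
construct a family of singular perturbations of the Wiener measure at a
time $\tau$, whose averages over $\tau$ are absolutely continuous.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

In Section~\ref{sec:graph} we return to the question of \cite{RR}, where
locality is not required. Theorem~\ref{thm:graph} gives a flow on a
metric graph that satisfies (TF~1)--(TF~3), violates (TF~4), and has no
strong modification with continuous trajectories. Examples of rough
coefficients are given in Section~\ref{sec:examples}.

Two limitations should be noted. Theorem~\ref{thm:main} does not exclude
strong modifications that are not local. The graph in
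Theorem~\ref{thm:graph} is infinite, and we do not decide the question
of \cite{RR} for finite graphs or under (TF~4).

\section{Shear flows on the torus}\label{sec:shear}

\subsection{Notations}
Let $\T=\R/\mathbb Z$. For $x\in\T$, $|x|$ is the distance to $0$, and
for a set $A$, $|A|$ is its Lebesgue measure. Let $H$ be $\R^m$ or
$\ell^2$, and let $\sigma:\T\to H$ be continuous, with modulus of
continuity $m_\sigma$. Replacing $H$ by a subspace, we assume that the
values of $\sigma$ span a dense subspace of $H$.

Let $\W$ be the space of continuous paths $w=(B,W^1,W^2,\dots)$ on $\R$
that vanish at $0$, with one coordinate $W^i$ for each dimension of $H$.
Let $P$ be the Wiener measure and $E$ its expectation. The increments of
$w$ on $[s,t]$ generate a $\sigma$-field $\F_{s,t}$, which we do not
complete. Set
\[
  G_{s,t}(x)=\int_s^t\sigma(x+B_r-B_s)\cdot\mathrm dW_r,\qquad x\in\T.
\]
Given $B$, this is a Wiener integral. We have
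\begin{gather}
  E|G_{s,t}(x)-G_{s,t}(x')|^2\le(t-s)\,m_\sigma(|x-x'|)^2,
  \label{eq:L2}\\
  G_{s,u}(x)=G_{s,t}(x)+G_{t,u}(x+B_t-B_s)\quad\text{a.s.}
  \label{eq:crude}
\end{gather}
By \eqref{eq:L2} we may fix $\F_{s,t}\otimes\mathcal B(\T)$-measurable
versions. The solutions of \eqref{eq:sde} are
\[
  \psi^0_{s,t}(x,y)=\big(x+B_t-B_s,\;y+G_{s,t}(x)\big),\qquad
  (x,y)\in\T^2.
\]
They are continuous in probability in all variables, and they form a
local stochastic flow satisfying (TF~1)--(TF~3). For every $w$, the
mapping $\psi^0_{s,t}$ is a Borel bijection that preserves area.

\subsection{Rough coefficients}

\begin{definition}\label{def:rough}
For $\delta>0$, let $g_\delta$ be the centered Gaussian process on $\T$
with covariance
$\int_{-\delta}^\delta\sigma(x+z)\cdot\sigma(x'+z)\dd z$. We call
$\sigma$ rough if, for every $\delta>0$ and every open arc $I$, the
expectation of $\max_Fg_\delta$ is unbounded over finite sets
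$F\subset I$.
\end{definition}

A rough coefficient does not vanish identically on any arc.

\begin{lemma}\label{lem:range}
Let $\sigma$ be rough, $s<t$, and let $I,U$ be open arcs. Then a.s.
\[
  |\{x\in I:\ G_{s,t}(x)\in U \bmod 1\}|>0 .
\]
\end{lemma}

\begin{proof}
Given $B$, the process $G_{s,t}$ is centered Gaussian. The variance of
its increment between $x$ and $x'$ is
$\int|\sigma(x+z)-\sigma(x'+z)|^2\lambda(z)\dd z$, where $\lambda$ is
the local time of $B-B_s$ on $[s,t]$. Almost surely $\lambda$ is
continuous and $\lambda(0)>0$, so it is bounded below on some interval
$(-\delta,\delta)$. By the Sudakov--Fernique comparison inequality
\cite{LT}, the conditional expectation of $\max_FG_{s,t}$ is unbounded
over finite $F\subset I$. It remains to apply Lemma~\ref{lem:gauss} of
the Appendix.
\end{proof}

\section{Perturbations of the Wiener measure at a given time}
\label{sec:measures}

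In this section $\sigma$ is rough. We use a sequence $(\eps_k)_{k\ge1}$
of powers of $2$ with $\eps_1\le1/8$ and $\eps_{k+1}\le\eps_k/8$. For
$\tau\in(0,1)$, let $I_k(\tau)=[s_k,s_k+\eps_k)$ be the dyadic interval
of length $\eps_k$ containing $\tau$, and set
\[
  u_k=s_k+2\eps_k,\qquad t_k=s_k+3\eps_k .
\]
Then $s_k\uparrow\tau$, $t_k\downarrow\tau$ and
$\eps_k/2\le u_k-t_{k+1}\le2\eps_k$. Let
\[
  \mathcal C=\prod_{k\ge1}\big(\eps_{k+1}\mathbb Z/\mathbb Z\big),
\]
a product of finite subsets of $\T$. An element $c\in\mathcal C$
prescribes, for each $k$, a point $c_k$ at which the noise will be made
exceptional during $[t_{k+1},t_k]$.

\begin{proposition}\label{prop:Q}
Let positive numbers $\bar\eps(k,K)$ be given for $k\ge1$ and $K\ge1$.
There exist constants $K_k\ge1$, a sequence
$\eps_k\le\bar\eps(k,K_k)$ as above, and probability measures
$Q_{\tau,c}$ on $\W$, Borel in $(\tau,c)\in(0,1)\times\mathcal C$, with
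the following properties.
\begin{enumerate}[\upshape(Q~1)]
\item Under $Q_{\tau,c}$ the $\sigma$-fields $\F_{-\infty,\tau}$,
  $\F_{t_1,\infty}$ and $\F_{t_{k+1},t_k}$, $k\ge1$, are independent.
  We have $Q_{\tau,c}=P$ on $\F_{-\infty,\tau}$ and
  $Q_{\tau,c}\le K_kP$ on $\F_{t_k,\infty}$. The restriction to
  $\F_{t_{k+1},t_k}$ depends on $c$ only through $c_k$.
\item $Q_{\tau,c}\big[|B_{t_k}-B_\tau|\big]\le C\sqrt{\eps_k}$, where
  $C$ is an absolute constant.
\item For $y=0$ and for $y=1/2$, with distances taken in $\T$,
  \[
    \liminf_{k\to\infty}
    Q_{\tau,c}\big(|G_{t_{k+1},t_k}(c_k)-y|<1/8\big)\ge1/5 .
  \]
\item If a Borel function $v_I:\W\to[0,1]$ is given for each dyadic
  interval $I$ of length $\eps_k$, then
  \[
    \int_0^1\sup_{c\in\mathcal C}Q_{\tau,c}[v_{I_k(\tau)}]\dd\tau
    \le K_k\int_0^1E[v_{I_k(\tau)}]\dd\tau+2^{1-k}.
  \]
\end{enumerate}
\end{proposition}

\subsection{A random density}
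Let $U^0$ and $U^1$ be the open arcs of radius $1/10$ around $0$ and
$1/2$. Given $r>0$ with $1/r\in\mathbb N$, we call the arcs
$[ir,(i+1)r)$ \emph{cells}.

\begin{lemma}\label{lem:ell}
For every $\eps$ and $r$ there is $\Lambda\ge1$ with the following
property. For every $u$ there is an
$\F_{u,u+\eps}\otimes\mathcal B(\T)$-measurable function $\ell$ with
values in $[0,\Lambda]$ such that, for each cell $J$ and $i=0,1$,
\begin{equation}\label{eq:ell}
  \int_J\ell(x)\dd x=r,\qquad
  E\int_J\ell(x)1_{\{G_{u,u+\eps}(x)\in U^i\}}\dd x\ge\frac r3 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J^i=\{x\in J:G_{u,u+\eps}(x)\in U^i\}$. By Lemma~\ref{lem:range},
for $\Lambda$ large and each cell, $\min(|J^0|,|J^1|)\ge r/\Lambda$ with
probability at least $2/3$. On this event put
$\ell=\frac r2(1_{J^0}/|J^0|+1_{J^1}/|J^1|)$ on $J$. Otherwise put
$\ell=1$ on $J$.
\end{proof}

The primitive of $\ell-1$ that vanishes at $0$ is bounded by $r$. Hence,
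for every integrable $\phi$ on $\R$ with total variation $V(\phi)$,
\begin{equation}\label{eq:parts}
  \Big|\int_\R\big(\ell(x+z)-1\big)\phi(z)\dd z\Big|\le rV(\phi).
\end{equation}
The centered Gaussian density $p_h$ of variance $h$ satisfies
$V(p_h)\le h^{-1/2}$ and $V(|z|p_h(z))\le1$.

\subsection{The measures $Q_{\tau,c}$}
We choose the constants by induction, starting from $K_1=1$. Suppose
that $K_k$ and $\eps_k$ have been chosen. Put
\[
  D_k=\eps_k^{-1}\prod_{j=2}^k\eps_j^{-1},\qquad
  \eta_k=\frac{2^{-k}}{K_kD_k},
\]
and choose $r_k$, with $1/r_k\in\mathbb N$, such that
\begin{equation}\label{eq:r}
  \sqrt{8r_k}+r_k\sqrt{2/\eps_k}\le\eta_k/2 .
\end{equation}
Lemma~\ref{lem:ell} gives a constant $\Lambda_k$ and, for each of the
finitely many possible intervals $[u_k,t_k]$, a function $\ell_k$. Set
$K_{k+1}=2\Lambda_kK_k$ and $\beta_k=B_{u_k}-B_{t_{k+1}}$. We now choose
$\eps_{k+1}\le\bar\eps(k+1,K_{k+1})$ so small that
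\begin{equation}\label{eq:shift}
  E\big|\ell_k(x+\beta_k)-\ell_k(x+B_{u_k}-B_\tau)\big|\le\eta_k/2
  \quad\text{for all }\tau\text{ and }x .
\end{equation}
This is possible. Indeed, $\ell_k$, $\beta_k$ and $B_{t_{k+1}}-B_\tau$
are independent, the density of $\beta_k$ modulo $1$ is bounded in terms
of $\eps_k$, the variance of $B_{t_{k+1}}-B_\tau$ is at most
$3\eps_{k+1}$, and translations act continuously on $L^1(\T)$.

Define
\[
  L_k=L_k(\tau,c)=\frac{\ell_k(c_k+\beta_k)}{N_k},\qquad
  N_k=E[\ell_k(c_k+\beta_k)] .
\]
This is an $\F_{t_{k+1},t_k}$-measurable probability density. By
\eqref{eq:parts} and \eqref{eq:r},
\begin{equation}\label{eq:N}
  \big|E[\ell_k(c_k+\beta_k)\mid\F_{u_k,t_k}]-1\big|
  \le r_k\sqrt{2/\eps_k}\le1/4 .
\end{equation}
In particular $3/4\le N_k\le5/4$, and $\Pi_k=L_1\cdots L_k$ is bounded
by $K_{k+1}$. We set $\Pi_0=1$.

We claim that under $L_kP$ the oscillation of each coordinate of $w$ on
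$[t_{k+1},t_k]$ has mean at most $C\sqrt{\eps_k}$. On $[u_k,t_k]$ this
follows from $E[L_k\mid\F_{u_k,t_k}]\le2$. On $[t_{k+1},u_k]$, the
increments of $W$ and the bridge of $B$ are independent of $L_k$.
Finally, $E[L_k|\beta_k|]\le\frac43(E|\beta_k|+r_k)$ by
\eqref{eq:parts}.

These bounds are summable. So we obtain a continuous path by
concatenating independent pieces, with law $L_kP$ on $[t_{k+1},t_k]$ and
law $P$ on $(-\infty,\tau]$ and $[t_1,\infty)$. Let $Q_{\tau,c}$ be its
law. The same bounds show that $\Pi_kP\to Q_{\tau,c}$ weakly. In
particular $Q_{\tau,c}$ is Borel in $(\tau,c)$.

\subsection{Proof of Proposition \ref{prop:Q}}
Properties (Q~1) and (Q~2) follow from the construction.

For (Q~3), write, by \eqref{eq:crude},
\[
  G_{t_{k+1},t_k}(c_k)=G_{t_{k+1},u_k}(c_k)+G_{u_k,t_k}(c_k+\beta_k).
\]
The density $L_k$ does not involve $W$ on $[t_{k+1},u_k]$. So under
$L_kP$ the first term has second moment at most
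$2\eps_k\sup|\sigma|^2$. Let $p$ be the density of $c_k+\beta_k$ on
$\R$. By \eqref{eq:ell}, the second term belongs to $U^i$ with
probability at least
\[
  \frac1{N_k}\sum_J\frac{r_k}3\inf_Jp
  \ \ge\ \frac45\cdot\frac13\big(1-r_kV(p)\big)\ \ge\ \frac15 ,
\]
where $J$ runs over the cells of $\R$. This proves (Q~3).

The proof of (Q~4) rests on the next lemma. Its point is that $c$ may
depend on $\tau$ in an arbitrary measurable way.

\begin{lemma}\label{lem:average}
Let $\tau\mapsto c(\tau)$ be Lebesgue measurable, and let $A$ be a
measurable subset of a dyadic interval of length $\eps_j$. Then
\[
  E\Big|\int_A\big(L_j(\tau,c(\tau))-1\big)\dd\tau\Big|\le\eta_j .
\]
\end{lemma}

\begin{proof}
The time $u_j$ and the function $\ell_j$ are the same for all
$\tau\in A$. Put
$\zeta_\tau=\ell_j(c_j(\tau)+B_{u_j}-B_\tau)-1$. For $\tau<\tau'$ in
$A$, the variable $\zeta_{\tau'}$ is $\F_{\tau',\infty}$-measurable, and
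\eqref{eq:parts} gives
\[
  \big|E[\zeta_\tau\mid\F_{\tau',\infty}]\big|
  \le r_j(\tau'-\tau)^{-1/2},\qquad E|\zeta_{\tau'}|\le3 .
\]
Therefore
\[
  E\Big(\int_A\zeta_\tau\dd\tau\Big)^2
  \le3r_j\int_0^1\!\!\int_0^1|\tau-\tau'|^{-1/2}\dd\tau\dd\tau'=8r_j .
\]
By \eqref{eq:shift} and \eqref{eq:N},
$E|L_j-1-\zeta_\tau|\le\eta_j/2+r_j\sqrt{2/\eps_j}$. We conclude with
\eqref{eq:r}.
\end{proof}

Fix a Lebesgue measurable function $c(\tau)$. The random variable
$\Pi_{j-1}(\tau,c(\tau))$ depends on $\tau$ only through $I_j(\tau)$ and
$c_1(\tau),\dots,c_{j-1}(\tau)$. These data split $(0,1)$ into at most
$D_j$ sets $A$. On each of them $\Pi_{j-1}$ is a single random variable,
bounded by $K_j$. So for $j\ge k$ the lemma gives
\[
  \sum_IE\Big|\int_I(\Pi_j-\Pi_{j-1})\dd\tau\Big|
  \le D_jK_j\eta_j=2^{-j},
\]
where $I$ runs over the dyadic intervals of length $\eps_k$ in $[0,1)$.
Hence $\int_I\Pi_j\dd\tau$ converges in $L^1(P)$. Since
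$\Pi_jP\to Q_{\tau,c}$ weakly, the limit is the density of
$\int_IQ_{\tau,c(\tau)}\dd\tau$. It follows that
\[
  \int_0^1Q_{\tau,c(\tau)}[v_{I_k(\tau)}]\dd\tau
  \le\sum_IE\Big[v_I\int_I\Pi_{k-1}\dd\tau\Big]+2^{1-k}
  \le K_k\int_0^1E[v_{I_k(\tau)}]\dd\tau+2^{1-k}.
\]
The supremum in (Q~4) is Lebesgue measurable in $\tau$. By the
Jankov--von Neumann theorem \cite[18.1]{Ke}, it is attained up to an
arbitrarily small error by a Lebesgue measurable $c(\tau)$. This proves
(Q~4). \qed

\section{Non-existence of strong local flows}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\sigma$ be rough, and let $\psi$ be a local stochastic flow on
$\T^2$ with the same law as $\psi^0$. Then there is no event of
probability one on which $\psi_{s,u}=\psi_{t,u}\circ\psi_{s,t}$ for all
dyadic $s\le t\le u$. In particular, $\psi$ is not strong.
\end{theorem}

We argue by contradiction. Let $\psi$ be defined on
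$(\Omega,\mathcal A,\PP)$, let $(\G_{s,t})$ be the factorization in
(SF~7), and let $\Omega_0$ be such an event.

\subsection{Lifting measures from $\W$ to $\Omega$}
The increments $B_t-B_s$ and $\sigma(x)\cdot(W_t-W_s)$ are limits in
probability of sums of displacements of a fixed point under $\psi^0$,
over partitions of $[s,t]$. The same sums formed with $\psi$ define a
measurable mapping $w:\Omega\to\W$ with law $P$. Its increments on
$[s,t]$ are $\G_{s,t}$-measurable, and $\psi$ is a modification of
$\psi^0\circ w$. Through $w$, we regard objects defined on $\W$ as
defined on $\Omega$.

For dyadic $s\le t$, replace $\G_{s,t}$ by a countably generated
sub-$\sigma$-field of $\mathcal A$ with the same completion. We do this
so that the new $\sigma$-fields increase with the interval and contain
$\F_{s,t}$. After changing $\psi$ on a null set and shrinking
$\Omega_0$, (SF~7) still holds for dyadic times.

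Let $\kappa(w,\cdot)$ be a regular conditional distribution of $\PP$
given $w$. Let $\kappa_{s,t}(w,\cdot)$ be one on $\G_{s,t}$ given
$\F_{s,t}$. The independence in the factorization shows that for dyadic
$r\le s\le t$, $A\in\G_{r,s}$ and $A'\in\G_{s,t}$,
\begin{equation}\label{eq:kappa}
  \kappa(w,A\cap A')=\kappa_{r,s}(w,A)\,\kappa_{s,t}(w,A')
\end{equation}
for $P$-a.e.\ $w$. Choose a Borel set $\W_0$ with $P(\W_0)=1$ such that,
for $w\in\W_0$, all the identities \eqref{eq:kappa} hold and
$\kappa(w,\cdot)$ is carried by the part of $\Omega_0$ lying over $w$.

If $Q(\W_0)=1$, put $\hat Q=\int Q(\mathrm dw)\kappa(w,\cdot)$. Then
$\hat Q(\Omega_0)=1$, and $w$ has law $Q$ under $\hat Q$. Moreover,
\eqref{eq:kappa} gives the following, for dyadic times.
\begin{enumerate}[(a)]
\item The restriction of $\hat Q$ to $\G_{s,t}$ is determined by the
  restriction of $Q$ to $\F_{s,t}$. If $Q\le KP$ on $\F_{s,t}$, then
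  $\hat Q\le K\PP$ on $\G_{s,t}$.
\item If $\F_{r,s}$ and $\F_{s,t}$ are independent under $Q$, then
  $\G_{r,s}$ and $\G_{s,t}$ are independent under $\hat Q$.
\end{enumerate}

\subsection{The choice of the time $\tau$}
For a dyadic interval $I=[s,s+\eps)\subset[0,1)$ with $\eps\le1/8$, set
$\OO_I=\G_{0,s}\vee\G_{s+3\eps,2}$. We write $\OO_k$ for
$\OO_{I_k(\tau)}=\G_{0,s_k}\vee\G_{t_k,2}$.

\begin{lemma}\label{lem:tau}
One can choose the measures of Proposition~\ref{prop:Q} and a time
$\tau$ so that $K_k\,m_\sigma(2\eps_k^{1/4})\le2^{-k}$ for all $k$ and,
for every $c\in\mathcal C$,
\begin{enumerate}[\upshape(i)]
\item $Q_{\tau,c}(\W_0)=1$;
\item $\G_{0,2}\subset\bigvee_k\OO_k$ up to $\hat Q_{\tau,c}$-null sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_1,A_2,\dots$ generate $\G_{0,2}$. Fix $[0,1]$-valued versions of
$\PP(A_i\mid\OO_I)$ and put
\[
  v_{k,I}(w)=\int\max_{i\le k}\big|1_{A_i}-\PP(A_i\mid\OO_I)\big|\,
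  \kappa(w,\mathrm d\omega).
\]
Since $L^2(\PP)$ is separable, the monotone families
$(\G_{0,t})$ and $(\G_{t,2})$ of the original factorization are
continuous outside a countable set of times. If $\tau$ is a continuity
time, then as $I$ shrinks to $\tau$ the $\sigma$-fields $\OO_I$ increase
to $\G_{0,\tau}\vee\G_{\tau,2}=\G_{0,2}$, up to $\PP$-null sets. By
martingale convergence, $E[v_{k,I}]\to0$ for fixed $k$. By dominated
convergence we can choose $\bar\eps(k,K)$ so that
$\eps_k\le\bar\eps(k,K_k)$ implies
\[
  K_k\int_0^1E[v_{k,I_k(\tau)}]\dd\tau\le2^{-k}
  \quad\text{and}\quad K_k\,m_\sigma(2\eps_k^{1/4})\le2^{-k}.
\]
Then (Q~4), applied to the indicator of $\W\setminus\W_0$ with
$k\to\infty$, gives (i) for a.e.\ $\tau$ and all $c$. Applied to
$v_{k,I}$, it gives
$\sum_k\sup_cQ_{\tau,c}[v_{k,I_k(\tau)}]<\infty$ for a.e.\ $\tau$. For
such $\tau$ and every $c$, each $1_{A_i}$ is a limit in
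$L^1(\hat Q_{\tau,c})$ of $\OO_k$-measurable functions. This is (ii).
\end{proof}

We fix this $\tau$ and write $\hat Q_c$ for $\hat Q_{\tau,c}$. By (Q~1)
and (b), the $\sigma$-fields $\G_{0,s_k}$, $\G_{s_k,t_k}$ and
$\G_{t_k,2}$ are independent under $\hat Q_c$.

\begin{lemma}\label{lem:concentration}
Let $V$, $V'_k$, $V''_k$ be $\T$-valued random variables, measurable
with respect to $\G_{0,2}$, $\OO_k$, $\G_{s_k,t_k}$ respectively. If
$V'_k+V''_k\to V$ in $\hat Q_c$-probability, then there are constants
$y_k$ such that $V''_k-y_k\to0$ in $\hat Q_c$-probability.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tau}, $V$ is the limit in probability of
$\OO_k$-measurable variables $V_k$. Then $V''_k-(V_k-V'_k)\to0$ in
probability, and $V''_k$ is independent of $V_k-V'_k$. By Fubini's
theorem, a suitable value of $V_k-V'_k$ serves as $y_k$.
\end{proof}

\subsection{A trajectory through the time $\tau$}
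For $s\in\{s_k:k\ge1\}$, fix an $\F_{s,\tau}$-measurable version of
\[
  Z_s=\Big(B_s-B_\tau,\ -\int_s^\tau\sigma(B_r-B_\tau)\cdot\mathrm dW_r\Big)
  \in\T^2 ,
\]
where the integral is a Wiener integral given $B$. This is the solution
of \eqref{eq:sde} that arrives at the origin at time $\tau$. We may
assume that $\tau$ is not dyadic, so that $s_k<\tau$. Set
\[
  Z_{t_k}=(X_{t_k},Y_{t_k})=\psi_{s_k,t_k}(Z_{s_k}).
\]
By locality, $Z_{t_k}$ is $\G_{s_k,t_k}$-measurable.

\begin{lemma}\label{lem:trajectory}
For every $c$ and all $j<k$, we have
$Z_{t_j}=\psi^0_{t_k,t_j}(Z_{t_k})$, $\hat Q_c$-a.s.
\end{lemma}

\begin{proof}
Let $s=s_j$ and $s'=s_k$. If $s<s'$, we first show that
\begin{equation}\label{eq:past}
  \psi_{s,s'}(Z_s)=Z_{s'}\qquad\PP\text{-a.s.}
\end{equation}
Given $\F_{s,s'}$, the variable $B_s-B_\tau$ has a density, and it is
independent of $W$. By Fubini's theorem, $G_{s,s'}(B_s-B_\tau)$ is a.s.\
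the Wiener integral of $\sigma(B_r-B_\tau)$ over $[s,s']$. Hence
$\psi^0_{s,s'}(Z_s)=Z_{s'}$ a.s.

The variable $Z_{s'}$ is independent of $\G_{s,s'}$. It has a density,
because its first coordinate has one and, given $B$, its second
coordinate is a nondegenerate Gaussian variable modulo $1$. As
$\psi^0_{s,s'}$ is an area preserving bijection, $Z_s$ has a conditional
density given $\G_{s,s'}$. Almost surely $\psi_{s,s'}=\psi^0_{s,s'}$
Lebesgue-a.e., and both mappings are
$\G_{s,s'}\otimes\mathcal B(\T^2)$-measurable. This proves
\eqref{eq:past}.

By (Q~1), (a) and (b), the measures $\hat Q_c$ and $\PP$ agree on
$\G_{s,s'}\vee\F_{s',\tau}$. So \eqref{eq:past} holds $\hat Q_c$-a.s.
Since $\hat Q_c(\Omega_0)=1$, the flow property gives
\[
  Z_{t_j}=\psi_{t_k,t_j}(Z_{t_k})\qquad\hat Q_c\text{-a.s.}
\]
The same identity is immediate if $s=s'$. Under $\hat Q_c$, the variable
$Z_{t_k}$ is independent of $\G_{t_k,t_j}$, and $\hat Q_c\le K_k\PP$ on
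this $\sigma$-field. For each fixed $z$, the event
$\{\psi_{t_k,t_j}(z)\ne\psi^0_{t_k,t_j}(z)\}$ belongs to $\G_{t_k,t_j}$
and is $\PP$-null. Fubini's theorem concludes the proof.
\end{proof}

Thus the trajectory solves \eqref{eq:sde} after $\tau$. It may have
jumped at time $\tau$, and the next lemma controls the jump.

\begin{lemma}\label{lem:jump}
There exist $c\in\mathcal C$ and $a\in\T$ such that
$X_{t_k}=a+B_{t_k}-B_\tau$ for all $k$, $\hat Q_c$-a.s., and
$|c_k-a|\le\eps_{k+1}$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Let $\xi_k=X_{t_k}-B_{t_k}+B_\tau$, which is
$\G_{s_k,t_k}$-measurable. By Lemma~\ref{lem:trajectory}, $\xi_k=\xi_1$
$\hat Q_c$-a.s., for every $c$. By Lemma~\ref{lem:concentration},
$\xi_1$ is $\hat Q_c$-a.s.\ equal to a constant $f(c)$. The function $f$
is Borel, since $e^{2\pi if(c)}=\hat Q_c[e^{2\pi i\xi_1}]$.

Suppose that $c_j=c'_j$ for all $j\ge k$. Then $\hat Q_c=\hat Q_{c'}$ on
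$\G_{s_k,t_k}$ by (Q~1) and (a), so $f(c)=f(c')$. By the topological
zero-one law \cite[8.47]{Ke}, a tail set with the Baire property is
meager or comeager. Hence $f$ equals a constant $a$ on a comeager subset
of $\mathcal C$. The sequences $c$ with $|c_k-a|\le\eps_{k+1}$ for
infinitely many $k$ form a dense $G_\delta$ set. Take $c$ in both sets.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $c$ and $a$ from Lemma~\ref{lem:jump}. All limits below are in
$\hat Q_c$-probability. Let $j<k$, and let $x\in\T$ satisfy
$|x-a|\le\eps_k$. By (Q~2), $|X_{t_k}-x|\le2\eps_k^{1/4}$ except on an
event of probability at most $C\eps_k^{1/4}$. The variable $X_{t_k}$ is
independent of $\F_{t_k,t_j}$, on which $Q_{\tau,c}\le K_kP$. So
\eqref{eq:L2} and Lemma~\ref{lem:tau} give, for $\eta>0$,
\begin{equation}\label{eq:freeze}
  \hat Q_c\big(|G_{t_k,t_j}(X_{t_k})-G_{t_k,t_j}(x)|>\eta\big)
  \le C\eps_k^{1/4}+2^{-k}/\eta .
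\end{equation}
By Lemma~\ref{lem:trajectory}, $Y_{t_j}=Y_{t_k}+G_{t_k,t_j}(X_{t_k})$
in $\T$.

First take $j=1$ and $x=a$ in \eqref{eq:freeze}. We get
$G_{t_k,t_1}(a)+Y_{t_k}\to Y_{t_1}$. By Lemma~\ref{lem:concentration}
there are constants $y_k$ with $Y_{t_k}-y_k\to0$.

Next let $k\to\infty$ along the indices with $|c_k-a|\le\eps_{k+1}$.
Apply \eqref{eq:freeze} on $[t_{k+1},t_k]$ with $x=c_k$. We get
$Y_{t_k}-Y_{t_{k+1}}-G_{t_{k+1},t_k}(c_k)\to0$, and therefore
\[
  G_{t_{k+1},t_k}(c_k)-(y_k-y_{k+1})\to0\quad\text{in }\T .
\]
This contradicts (Q~3), because the two arcs appearing there are at
distance $1/4$ from each other. \qed

\begin{corollary}\label{cor:rds}
Let $\sigma$ be rough and let $(\theta_t)$ be the Wiener shift. There is
no Borel mapping $\varphi:[0,\infty)\times\W\times\T^2\to\T^2$ such that
\begin{enumerate}[\upshape(i)]
\item $\varphi(t,\cdot,z)=\psi^0_{0,t}(z)$ a.s., for all $t$ and $z$;
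\item $\varphi(t,w,z)$ depends on $w$ only through its restriction to
  $[0,t]$;
\item $\varphi(t+s,w,\cdot)=\varphi(t,\theta_sw,\cdot)\circ
  \varphi(s,w,\cdot)$ for all $s$, $t$ and $w$.
\end{enumerate}
\end{corollary}

\begin{proof}
Otherwise $\psi_{s,t}=\varphi(t-s,\theta_sw,\cdot)$ would be a strong
local modification of $\psi^0$.
\end{proof}

\begin{remark}
The same proof applies to \eqref{eq:sde} in the plane, with $\sigma$
periodic. One reduces $X_{t_k}$ and $Y_{t_k}$ modulo $1$ after
Lemma~\ref{lem:trajectory}.
\end{remark}

\section{Stochastic flows on metric graphs}\label{sec:graph}

In this section we drop locality and ask for continuous trajectories.
The example forces one exceptional trajectory to explode. The use of
nested intervals to find this trajectory resembles the construction of
Li and Scheutzow \cite{LS}. Here the geometry of the graph prevents any
modification from repairing it.

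\subsection{The flow}
Let $M$ be the half-line $[0,\infty)$ with a segment of length one
attached at each odd integer. For $j\ge1$ let $T_j=[2j-2,2j-1]$. Let
$S_j$ be the union of $[2j-1,2j]$ and the segment attached at $2j-1$. We
identify $S_j$ with $[-1,1]$, so that $0$ is the right end of $T_j$ and
$1$ is the left end of $T_{j+1}$.

Let $W^1,W^2,\dots$ be independent Brownian motions, and let
$\lambda_j>0$ be constants to be chosen. A point moves by the following
rule.
\begin{itemize}
\item On $T_j$ it moves to the right at speed $2^j$ until it reaches
  $S_j$.
\item In $S_j$ it follows $\lambda_j\mathrm dW^j$ until it hits $-1$ or
  $1$.
\item At $-1$ it stays forever. From $1$ it continues on $T_{j+1}$.
\end{itemize}
For a fixed starting point, each $S_j$ entered at $0$ is left through
$-1$ with probability $1/2$. So a.s.\ the rule defines a continuous
trajectory for all times. Denote it by $\psi^0_{s,\cdot}(x)$, and set
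$\psi^0_{s,t}(x)=x$ once the rule has ceased to apply.

A Brownian motion crosses a level immediately after hitting it at a
stopping time. Hence the trajectory is a.s.\ continuous with respect to
$(s,x)$ at each fixed $(s,x)$. Trajectories never return from
$T_j\cup S_j$ to the interior of an earlier piece. It follows that the
$n$-point motions are Feller and that $\psi^0$ is a stochastic flow
satisfying (TF~1) and (TF~2). The Gaussian tail bound gives (TF~3).

\begin{theorem}\label{thm:graph}
For a suitable sequence $(\lambda_j)$, the flow $\psi^0$ has no strong
modification with continuous trajectories, and it does not satisfy
{\upshape(TF~4)}.
\end{theorem}

\subsection{Trajectories of a strong modification}
Say that a trajectory of the rule \emph{passes} $S_j$ if it leaves $S_j$
through $1$ at a time that is not a local maximum of $W^j$.

\begin{lemma}\label{lem:forced}
Let $\psi$ be a strong modification of $\psi^0$ with continuous
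trajectories. Almost surely, for every $x\in(0,1)$ and every $j$: if the
trajectory of the rule from $(0,x)$ passes $S_1,\dots,S_j$, then
$\psi_{0,\cdot}(x)$ agrees with it until it reaches $S_{j+1}$.
\end{lemma}

\begin{proof}
Almost surely, the skeleton paths are trajectories of $\psi$, they obey
the rule, and they are dense at every time. Let $\gamma$ be any
trajectory of $\psi$. By (SF~6), if $\gamma$ meets a skeleton path, it
stays with it.

Suppose that $\gamma(t)$ is in the interior of $T_i$. It lies between
two skeleton paths that are as close as we wish, and it cannot cross
them. So $\gamma$ moves to the right at speed $2^i$ until it reaches
$S_i$. In particular, $\gamma$ cannot enter the interior of $T_i$ from
the right end.

Suppose that $\gamma(t)\in(-1,1)\subset S_i$. Since $\gamma$ cannot
leave through $T_i$, it is again enclosed by arbitrarily close skeleton
paths. So it follows $\lambda_i\mathrm dW^i$ until it hits $\pm1$.

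Suppose finally that it then hits $1$, at a time $t$ that is not a local
maximum of $W^i$. Then $W^i$ exceeds $W^i_t$ immediately after $t$. Take
$t'<t$ such that $\gamma\in(1/2,1)$ on $[t',t)$, and take skeleton paths
on both sides of $\gamma(t')$. As they approach $\gamma(t')$, they enter
$T_{i+1}$ at times tending to $t$, without having visited $0$. They
enclose $\gamma$, so $\gamma$ enters $T_{i+1}$ at time $t$ and follows
the rule there.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}
We consider trajectories of the rule from $(0,x)$, $x\in(0,1)$. Call a
visit to $S_j$ \emph{fast} if it ends at $1$ and lasts less than
$2^{-j}$.

The arrival time at $S_j$ is a function of $W^1,\dots,W^{j-1}$. So
a.s.\ no trajectory with rational $x$ leaves $S_j$ at a local maximum of
$W^j$. Also, trajectories with distinct rational $x$ a.s.\ reach $S_j$
at distinct times, if they reach it. This is clear for $j=1$. If two of
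them reach $S_j$ at times $a\ne a'$, then $W^j_a\ne W^j_{a'}$ a.s., so
they cannot leave through $1$ at the same time.

The local maxima of each $W^i$ occur at countably many times. Enumerate
them measurably. We try to construct closed intervals
$(0,1)\supset J_0\supset J_1\supset\cdots$ with distinct rational
endpoints, where $J_j$ depends on $W^1,\dots,W^j$ only, such that:
\begin{equation}\label{eq:nested}
\parbox{0.8\textwidth}{for all $x\in J_j$ and $i\le j$, the visit to
$S_i$ is fast, and it does not end at one of the first $j$ local maxima
of $W^i$.}
\end{equation}
Take any $J_0$. On the event that $J_{j-1}$ is defined, select $j+2$
rational points in its interior. They reach $S_j$ at distinct times,
which are independent of $W^j$. As $\lambda_j\to\infty$, their visits to
$S_j$ take place in short disjoint time intervals, with probability
tending to one. So the conditional probability that none of the visits
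is fast tends to $2^{-j-2}$. Fix $\lambda_j$ so that the probability of
this failure is at most $2^{-j-1}$.

If one of the visits is fast, let $x$ be the corresponding point. Its
trajectory passes $S_1,\dots,S_j$. Hence the first $j$ exit points and
exit times are continuous at $x$, and \eqref{eq:nested} holds on a
neighborhood of $x$. Let $J_j\subset J_{j-1}$ be the first interval, in
a fixed enumeration, that satisfies \eqref{eq:nested}. This condition is
coanalytic, so the choice is measurable.

With probability at least $1/2$, all the $J_j$ are defined. On this
event take $x\in\bigcap_jJ_j$. Its trajectory passes every $S_j$, and it
spends time at most $2^{1-j}$ in $T_j\cup S_j$. By
Lemma~\ref{lem:forced}, $\psi_{0,\cdot}(x)$ would be unbounded on
$[0,2]$ for any strong modification $\psi$ with continuous trajectories.
This is impossible.

On the same event, each $J_j$ contains the position at time $0$ of a
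skeleton path. This path reaches the point $2j$ before time $2$. So
(TF~4) fails. \qed

\section{Examples}\label{sec:examples}

\subsection{Translation invariant shear flows}
Suppose that $\sigma(x)\cdot\sigma(x')=\Gamma(x-x')$ with $\Gamma(0)=1$.
Then $\psi^0$ is translation invariant in law, and its one-point motion
is the standard Brownian motion on $\T^2$. Let $g$ be the stationary
centered Gaussian process on $\T$ with covariance $\Gamma$. By the
Dudley--Fernique theorem \cite[Ch.~13]{LT}, $g$ has a continuous version
if and only if
\begin{equation}\label{eq:fernique}
  \int_0^1\Big(\log\frac1{|\{x\in\T:\,1-\Gamma(x)\le r^2\}|}\Big)^{1/2}
  \dd r<\infty .
\end{equation}
By Belyaev's theorem \cite{B}, it is otherwise a.s.\ unbounded on every
arc.

\begin{theorem}\label{thm:dichotomy}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Some flow with the law of $\psi^0$ is strong and local.
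\item $\psi^0$ has a strong modification that consists of homeomorphisms
  and is continuous in $(s,t,x,y)$.
\item $\psi^0$ satisfies {\upshape(TF~4)}.
\item Condition \eqref{eq:fernique} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (iv). Given $B$, the field
$\gamma_t(x)=\int_0^t\sigma(x+B_r)\cdot\mathrm dW_r$, $t\in\R$, has the
law of the two-sided Brownian motion in $C(\T)$ whose unit increment is
distributed as $g$. So it has a jointly continuous version. Put
$\Psi_t(x,y)=(x+B_t,y+\gamma_t(x))$. Then $\Psi_t\circ\Psi_s^{-1}$ is a
modification as in (ii).

Assume (ii). By continuity in space, the modification is local for the
completed Wiener factorization, which gives (i). Skeleton paths are
trajectories of this modification, so (iii) follows from joint
continuity.

Assume that (iv) fails. Since $g_\delta$ is distributed as
$\sqrt{2\delta}\,g$, the coefficient $\sigma$ is rough, and (i) fails by
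Theorem~\ref{thm:main}. The process $G_{0,1}$ is distributed as $g$ and
is continuous in probability, so it is a.s.\ unbounded on any given
countable dense set. The positions of the skeleton at time $0$ are dense
and independent of $\F_{0,1}$. Hence the lifts of the skeleton paths to
$\R^2$ have unbounded displacements on $[0,1]$. These paths are not
equicontinuous, and (iii) fails.
\end{proof}

For an explicit case, let $\alpha>1/2$ and consider, up to
normalization,
\[
  \mathrm dX=\mathrm dB,\qquad
  \mathrm dY=\sum_{k\ge1}k^{-\alpha}
  \big(\cos(2^{k}\,2\pi X)\dd W^{2k-1}+\sin(2^{k}\,2\pi X)\dd W^{2k}\big).
\]
By Sidon's theorem, a lacunary Fourier series is bounded only if its
coefficients are absolutely summable. So for $\alpha>1$ this equation
generates a flow of homeomorphisms, and for $\alpha\le1$ it generates no
strong local flow.

\subsection{Equations driven by two Brownian motions}
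We now take $H=\R$.

\begin{proposition}\label{prop:generic}
The rough functions form a residual subset of $C(\T)$.
\end{proposition}

\begin{proof}
Fix $\delta>0$, an open arc $I$ and $R>0$. Let $\mathcal U$ be the set
of $\sigma$ for which there are $N\ge2$ and $x_1,\dots,x_N\in I$ such
that the functions $\sigma(x_i+\cdot)$ are at mutual distances greater
than $R/\sqrt{\log N}$ in $L^2(-\delta,\delta)$. By Sudakov's minoration
\cite[Ch.~3]{LT}, for such $\sigma$ the expectation of
$\max_ig_\delta(x_i)$ is at least an absolute multiple of $R$. Countably
many triples $(\delta,I,R)$ suffice, and $\mathcal U$ is open. It
remains to show that $\mathcal U$ is dense.

Let $\sigma\in C(\T)$ and $\eta>0$. Choose $N$ with
$\eta\sqrt{\delta\log N}>R$, and choose $x_1,\dots,x_N\in I$ that are
distinct modulo $1/2$. Put $e_\lambda(x)=\cos(\lambda\cos2\pi x)$. For
$i\ne j$, the trigonometric polynomials
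$\cos2\pi(x_i+z)\pm\cos2\pi(x_j+z)$ are not constant. So by the
Riemann--Lebesgue lemma, as $\lambda\to\infty$, the functions
$e_\lambda(x_i+\cdot)$ tend weakly to $0$ in $L^2(-\delta,\delta)$, and
their scalar products tend to $\delta1_{\{i=j\}}$. The squared distances
between the translates of $\sigma+\eta e_\lambda$ therefore have limits
at least $2\eta^2\delta$. Hence $\sigma+\eta e_\lambda\in\mathcal U$ for
large $\lambda$.
\end{proof}

In particular, there are rough coefficients uniformly as close to $1$ as
we wish. For them, \eqref{eq:sde} is a uniformly elliptic equation with
continuous coefficients and pathwise uniqueness, to which
Theorem~\ref{thm:main} and Corollary~\ref{cor:rds} apply.

\section{Appendix. The essential range of a Gaussian process}

\begin{lemma}\label{lem:gauss}
Let $g$ be a measurable centered Gaussian process on a bounded open
interval $I$, continuous in $L^2$. Suppose that $E\max_Fg$ is unbounded
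over finite $F\subset I$. Then, for every open arc $U\subset\T$, the set
$\{x\in I:g(x)\in U\bmod1\}$ a.s.\ has positive measure.
\end{lemma}

\begin{proof}
A Gaussian sequence that is bounded above with positive probability has
an integrable supremum \cite[Ch.~3]{LT}. So $\sup_Dg=\infty$ a.s., for
some countable $D\subset I$. Each $g(x)$ is the limit in $L^2$ of the
averages of $g$ over $(x,x+h)$. Hence $g$ is a.s.\ essentially
unbounded.

Let $g'$ be an independent copy of $g$. For each $\alpha$, the process
$g_\alpha=g\cos\alpha+g'\sin\alpha$ has the law of $g$. Almost surely,
the essential range of $(g,g')$ contains points
$R_j(\cos\alpha_j,\sin\alpha_j)$ with $R_j\to\infty$. Then
$R_j\cos(\alpha-\alpha_j)$ belongs to the essential range of $g_\alpha$.

Let $A$ be the set of $\alpha$ such that none of these numbers lies in
$U$ modulo $1$. If $\alpha$ is uniform on an interval $J$, the law of
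$R_j\cos(\alpha-\alpha_j)$ modulo $1$ tends to the uniform law. So
$|A\cap J|\le(1-|U|)|J|$ for every $J$, and $A$ is null by the Lebesgue
density theorem. Thus a.s.\ the conclusion holds for $g_\alpha$ for
a.e.\ $\alpha$. By Fubini's theorem it holds a.s.\ for some fixed
$\alpha$, and hence for $g$.
\end{proof}

\end{document}
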